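\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[left=2.5cm, top=2.5cm,bottom=2.5cm,right=2.5cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\fsp}{f^{\mathrm{sp}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\def\dint{\,\textup{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp asymptotics for log-concave sums]{Sharp Asymptotics for Log-Concave Sums in High Dimensions,\\ with Volumes of Polytopes and of Sections of $\ell_p^n$-Balls}
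\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Non-asymptotic local theorems of Bahadur--Ranga Rao type are proven for sums of independent log-concave terms, with constants that depend neither on the dimension, nor on the distributions, nor on the size of the deviation. For any linear image of a log-concave product measure, the density and its saddle point approximation agree up to a factor $\exp(C\sum_j h_j^2)$, where the $h_j$ are the leverages of the summands. This is optimal and needs no further assumption. If $\sum_jh_j^2$ stays bounded and $\max_jh_j\to0$, the factor is determined up to $1+o(1)$. For sums of $n$ i.i.d.\ log-concave vectors in $\R^d$ with $d\le cn$, the relative error is at most $Cd/n$, so the approximation is asymptotically exact in the optimal range $d=o(n)$. The results are applied to the volume of an arbitrary polytope in standard form and of arbitrary central sections of $\ell_p^n$-balls. The main new tool is an exact identity which replaces the oscillating Fourier integral by an average of positive Laplace integrals.
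\end{abstract}
\maketitle

\section{Introduction}\label{sec:Intro}

Many volumes in asymptotic geometric analysis are probabilities of rare events for sums of independent random variables. A large deviation principle finds such a volume on the logarithmic scale, while the sharp theory begun by Bahadur and Ranga Rao \cite{BR} finds the volume itself. Liao and Ramanan \cite{LR} used this theory for projections of $\ell_p^n$-balls, and Kaufmann \cite{Kau} for $q$-norms and intersections of $\ell_p^n$-balls. Orlicz balls were treated by Kabluchko and Prochno \cite{KP} and by Fr\"uhwirth and Prochno \cite{FP}. The central analytic input in \cite{Kau} is the saddle point approximation of a density, which goes back to Daniels \cite{Dan} and to Borovkov and Rogozin \cite{BoRo}. It is applied there in dimension two, with an error $o(1)$ that depends on the distribution and on the deviation. The dimension counts the constraints that describe the set being measured. To reach a polytope with many defining equations, or a section of large codimension, one has to know how the error grows with it.

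In fixed dimension, uniformity in the deviation has been studied for log-concave laws by Jensen \cite{Jen} and by Barndorff-Nielsen and Kl\"uppelberg \cite{BK}. For $n$ i.i.d.\ summands in $\R^d$, and under regularity assumptions on the cumulant generating function, Tang and Reid \cite{TR} obtained a relative error of order $d^3/n$, which Katsevich \cite{Kat} lowered to $d^2/n$. In geometry the approximation is known as the maximum entropy formula. Barvinok and Hartigan \cite{BH} proved it to be asymptotically exact for polytopes whose defining equations are very evenly spread. Canfield and McKay \cite{CM} found the asymptotic volume of the Birkhoff polytope, where a constant correction appears; see \cite{BH2} for such Edgeworth corrections in counting problems. For a general polytope $\{x\ge 0: Ax=b\}$ with $d$ equations, the best estimate known to us is that of Barvinok and Rudelson \cite{BaRu}, who showed that the formula is right up to a factor $e^{O(d)}$. For $\ell_p^n$-balls, Adamczak, Pivovarov and Simanjuntak \cite{APS} obtained precise asymptotics for random sections of fixed codimension.

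This paper shows that, for independent log-concave random variables with arbitrary vector coefficients, the error is controlled by one explicit number. Each summand has a leverage $h_j\in[0,1]$, which is its share of the total covariance after tilting, and the leverages add up to $d$. We prove that the logarithmic error is at most $C\sum_jh_j^2$ for all distributions, coefficients, dimensions and deviations. Since $\sum_jh_j^2\le d$, this contains the estimate of \cite{BaRu} up to the constant, and it improves on it whenever the leverages are small. It remains valid when the error is unbounded, where Fourier inversion by itself gives no lower bound. In the bounded regime we also compute the correction, which yields the formula of \cite{CM} as a special case. For i.i.d.\ vectors with an arbitrary log-concave law we reach the optimal error $d/n$.

Two limitations should be noted. For vector-valued summands we treat only the range $d\le cn$; see Remark \ref{rmk:open}. Also, our theorems do not contain those of \cite{Kau}, because the vectors $(|Y|^q,|Y|^p)$ summed there are not log-concave.

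Section \ref{sec:Prelim} fixes notation and recalls the inequalities we use. Section \ref{sec:Main} states the main results and derives the applications to polytopes and $\ell_p^n$-balls. Section \ref{sec:Rep} gives two representations of the density, and Section \ref{sec:Dens} an upper estimate for it. The main results are proven in Sections \ref{sec:Scalar} and \ref{sec:Vector}. The proofs of two one-dimensional lemmas are in the Appendix.

\section{Preliminaries}\label{sec:Prelim}

\subsection{Notation and log-concave distributions}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm, $\vol_k$ for $k$-dimensional Euclidean volume, and $\hat g(t)=\int e^{i\langle t,x\rangle}g(x)\dint x$. The constants $C,c>0$ and those implied by $O(\cdot)$ are absolute, unless a dependence is indicated.

A random vector is log-concave if it has a density $e^{-V}$ with $V$ convex, and isotropic if it has mean zero and identity covariance. Log-concavity is preserved by surjective linear maps, independent sums and exponential tilts. A log-concave density is bounded and decays exponentially, and we use the version that is continuous in the interior of the support. An isotropic log-concave variable $X$ with density $f$ on $\R$ satisfies
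\begin{equation}\label{eq:1d}
\sup f\le1,\qquad f(0)\ge 1/8,\qquad \Pro(X\le0)\ge1/e,\qquad \E|X|^m\le C_m;
\end{equation}
see \cite[Section 5]{LV}. In particular, the total variation of $f$ is at most $2$.

\subsection{The saddle point approximation}
Let $S$ be log-concave in $\R^d$ with density $f_S$. Let $\Lambda_S(\theta)=\log\E e^{\langle\theta,S\rangle}$, with Legendre--Fenchel transform $\Lambda_S^*$, and let $\mathcal J_S$ be the interior of the support of $S$. The effective domain of $\Lambda_S$ is open, because every integrable tilt of $f_S$ decays exponentially. So for each $x\in\mathcal J_S$ there is a unique $\theta(x)$ with $\nabla\Lambda_S(\theta(x))=x$; see \cite[Theorem 9.2]{BN}. The saddle point approximation is
$$
\fsp_S(x):=\frac{e^{-\Lambda_S^*(x)}}{(2\pi)^{d/2}\sqrt{\det\Sigma(x)}},\qquad \Sigma(x):=\nabla^2\Lambda_S(\theta(x)).
$$

\subsection{Three inequalities}
The first is the Brascamp--Lieb inequality \cite{BL} in the form given by Ball \cite{Ball}.

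\begin{proposition}\label{prop:BL}
Let $u_1,\dots,u_n\in\R^d\setminus\{0\}$ satisfy $\sum_ju_ju_j^T=I$, and put $h_j=|u_j|^2$. For measurable $F_j:\R\to[0,\infty)$,
$$
\int_{\R^d}\prod_jF_j(\langle u_j,\xi\rangle)\dint\xi\le\prod_j\Big(\int_\R F_j(\sqrt{h_j}\,s)^{1/h_j}\dint s\Big)^{h_j}.
$$
\end{proposition}

The second is due to Letwin \cite[Theorem 1.2]{Let}. It extends the thin-shell theorem of Klartag and Lehec \cite{KLthin} and its sharp form by Chen and Klartag \cite{ChK}. We need it only for vector-valued summands.

\begin{proposition}\label{prop:quad}
If $X$ is isotropic and log-concave in $\R^d$, then $\Var\langle MX,X\rangle\le8\|M\|_\HS^2$ for every real symmetric matrix $M$.
\end{proposition}

The third collects the Poincar\'e, logarithmic Sobolev and transport inequalities for uniformly log-concave measures; see \cite{BGL}. Here $\Ent(\mu|\nu)$ is the relative entropy and $W_2$ the quadratic Wasserstein distance.

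\begin{proposition}\label{prop:BE}
Let $\nu$ be a probability measure with density $e^{-V}$ on a convex set, where $\nabla^2V\ge\kappa I$ with $\kappa>0$. Then $\Var_\nu F\le\kappa^{-1}\E_\nu|\nabla F|^2$ for smooth $F$. For every probability measure $\mu$ with a smooth positive density with respect to $\nu$,
$$
\frac\kappa2W_2(\mu,\nu)^2\le\Ent(\mu|\nu)\le\frac1{2\kappa}\E_\mu\Big|\nabla\log\frac{\textup{d}\mu}{\textup{d}\nu}\Big|^2 .
$$
\end{proposition}

\section{Main Results}\label{sec:Main}

\subsection{Sharp asymptotics for log-concave sums}
Let $X_1,\dots,X_n$ be independent log-concave random variables, let $a_1,\dots,a_n$ span $\R^d$, and put $S=\sum_jX_ja_j$. Fix $x\in\mathcal J_S$ and tilt the density of $X_j$ by $t\mapsto e^{t\langle a_j,\theta(x)\rangle}$. Denote the standard deviation, skewness and excess kurtosis of the tilted law by $\sigma_j$, $\alpha_j$ and $\beta_j$. Then $\Sigma(x)=\sum_j\sigma_j^2a_ja_j^T$, and we set
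$$
u_j:=\sigma_j\Sigma(x)^{-1/2}a_j,\qquad \Pi_{jl}:=\langle u_j,u_l\rangle,\qquad h_j:=\Pi_{jj}.
$$
Since $\sum_ju_ju_j^T=I$, the matrix $\Pi$ is an orthogonal projection of rank $d$. We call its diagonal entries $h_j$ the \emph{leverages}. Define $h_*:=\max_jh_j$ and
\begin{equation}\label{eq:defE}
\eps:=\sum_jh_j^2,\qquad
\mathcal E:=\frac18\sum_j\beta_jh_j^2-\frac1{12}\sum_{j,l}\alpha_j\alpha_l\Pi_{jl}^3-\frac18\sum_{j,l}\alpha_j\alpha_lh_jh_l\Pi_{jl}.
\end{equation}
All of these depend on $x$. From \eqref{eq:1d}, $|\Pi_{jl}|\le(h_j+h_l)/2$ and $\sum_l\Pi_{jl}^2=h_j$ we get $|\mathcal E|\le C\eps$.

\begin{thm}\label{thm:A}
There is an absolute constant $C$ such that, for all $n$ and $d$, all $X_j$ and $a_j$ as above, and all $x\in\mathcal J_S$,
$$
e^{-C\eps}\,\fsp_S(x)\le f_S(x)\le e^{C\eps}\,\fsp_S(x).
$$
\end{thm}

\begin{thm}\label{thm:B}
For every $M>0$ there is a constant $C_M$ such that, in the setting of Theorem \ref{thm:A}, $\eps\le M$ implies
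$$
\Big|\log\frac{f_S(x)}{\fsp_S(x)}-\mathcal E\Big|\le C_M\sqrt{h_*}.
$$
\end{thm}

In the next result the summands are vectors, and nothing is assumed about the dependence between their coordinates.

\begin{thm}\label{thm:C}
There are absolute constants $c,C>0$ with the following property. Let $X_1,\dots,X_n$ be i.i.d.\ copies of a log-concave vector $X$ in $\R^d$, where $d\le cn$, and let $S=\sum_jX_j$. Then
$$
\sup_{x\in\mathcal J_S}\Big|\frac{f_S(x)}{\fsp_S(x)}-1\Big|\le C\,\frac dn .
$$
Consequently, uniformly over all Borel sets $D\subset\R^d$,
$$
\Pro\Big(\frac Sn\in D\Big)=\Big(1+O\Big(\frac dn\Big)\Big)\Big(\frac n{2\pi}\Big)^{d/2}\int_{D\cap\mathcal J_X}\sqrt{\det\nabla^2\Lambda_X^*(y)}\;e^{-n\Lambda_X^*(y)}\dint y .
$$
\end{thm}

The second statement follows from the first by integration, since $\Lambda_S=n\Lambda_X$ and $\nabla^2\Lambda_X^*$ is the inverse of $\nabla^2\Lambda_X$ at the corresponding tilt. It applies, for instance, to the mean of $n$ uniform points in any convex body.

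\begin{rmk}
The rates in Theorems \ref{thm:A} and \ref{thm:C} cannot be improved. Let $X$ have $d$ independent exponential coordinates. By Stirling's formula, $f_S/\fsp_S\equiv e^{-dr_n}$ with $\frac1{12n+1}<r_n<\frac1{12n}$. Hence $d=o(n)$ is necessary for asymptotic exactness. Viewed as a weighted sum of $dn$ scalar variables, the same $S$ has all leverages equal to $1/n$, so $\eps=d/n$. This holds for all values of $d$ and $n$.
\end{rmk}

\begin{rmk}\label{rmk:open}
We expect that $|\log(f_S/\fsp_S)|\le Cd/n$ holds in Theorem \ref{thm:C} without the restriction $d\le cn$, but we have not proved this. For $n=1$ the statement is equivalent to the slicing theorem of Klartag and Lehec \cite{KL}.
\end{rmk}

The proof of Theorem \ref{thm:A} has three steps. First, tilting moves the point $x$ to the mean. Second, Fourier inversion and Proposition \ref{prop:BL} give the upper bound. This is Ball's method \cite{Ball}, which is also used in \cite{BaRu}, and we apply it to densities that need not be log-concave. The third step is the lower bound. We fibre $\R^n$ over the kernel of the linear map and obtain an exact identity involving only positive integrals. Proposition \ref{prop:BL}, applied in each fibre, then shows that the density we want, multiplied by the density of a slightly perturbed sum, is bounded from below. The upper bound for the perturbed sum finishes the proof. Theorems \ref{thm:B} and \ref{thm:C} are proven by Fourier inversion.

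\subsection{Volumes of polytopes}
Let $A$ be a $d\times n$ matrix of rank $d<n$. Suppose that $P=\{x\in[0,\infty)^n:Ax=b\}$ is bounded and contains a point with positive coordinates. Let $z$ be the analytic centre of $P$, that is, the maximizer of $x_1\cdots x_n$, and put $Z=\mathrm{diag}(z)$. Let $\Pi$ be the orthogonal projection onto the row space of $AZ$, with diagonal entries $h_j$. Set
$$
\mathcal V(P):=\frac{e^n\,z_1\cdots z_n}{(2\pi)^{d/2}}\sqrt{\frac{\det AA^T}{\det AZ^2A^T}} .
$$

\begin{cor}\label{cor:poly}
For every such polytope, $\vol_{n-d}(P)=\mathcal V(P)\exp(O(\sum_jh_j^2))$. If $\sum_jh_j^2\le M$, then
$$
\vol_{n-d}(P)=\mathcal V(P)\exp\Big(\frac34\sum_jh_j^2-\frac13\sum_{j,l}\Pi_{jl}^3-\frac12\sum_{j,l}h_jh_l\Pi_{jl}+O_M(\sqrt{h_*})\Big).
$$
\end{cor}

\begin{proof}
Let $X_j$ be exponential with mean $z_j$, and let $a_j$ be the columns of $A$. Then $\E S=b$, so $\theta(b)=0$, $\Sigma(b)=AZ^2A^T$, $\alpha_j=2$ and $\beta_j=6$. By the Lagrange condition at $z$, the function $\sum_jx_j/z_j$ equals $n$ on $P$. Hence
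$$
f_S(b)=\frac{e^{-n}}{z_1\cdots z_n}\,\frac{\vol_{n-d}(P)}{\sqrt{\det AA^T}},
$$
and Theorems \ref{thm:A} and \ref{thm:B} apply.
\end{proof}

Thus $\mathcal V(P)$ is asymptotically exact as soon as $h_*=o(1/d)$, whereas the hypothesis in \cite{BH} forces $h_*=o(1/d^2)$.

As an example, let $\Omega_{m,\nu}$ be the polytope of nonnegative arrays of order $\nu$ and side length $m$ in which every line sums to one. Here $n=m^\nu$ and $d=m^\nu-(m-1)^\nu$. By symmetry $z_j=1/m$ and $h_j=d/n\le\nu/m$. So for all $m,\nu\ge2$,
$$
\vol(\Omega_{m,\nu})=\frac{e^{m^\nu}}{(2\pi)^{d/2}\,m^{(m-1)^\nu}}\,\exp\big(O(\nu^2m^{\nu-2})\big).
$$
For tristochastic arrays, $\nu=3$, the error is $e^{O(m)}$, compared with $e^{O(m^2)}$ from \cite{BaRu}. For the Birkhoff polytope, $\nu=2$, one has $\Pi_{(a,b),(a',b')}=(\delta_{aa'}+\delta_{bb'})/m-1/m^2$. The three sums in Corollary \ref{cor:poly} then tend to $4$, $2$ and $4$, and the correction factor tends to $e^{1/3}$, in agreement with \cite{CM}.

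\subsection{Sections of $\ell_p^n$-balls}
For $p\in[1,\infty]$ let $\B_p^n$ be the unit ball of $\ell_p^n$, and put
$$
\varrho_p:=\Big(\frac{6\,\Gamma(1+1/p)^3}{\pi\,\Gamma(1+3/p)}\Big)^{1/2},\qquad
\beta(p):=\frac{9\,\Gamma(1+1/p)\Gamma(1+5/p)}{5\,\Gamma(1+3/p)^2}-3 .
$$

\begin{cor}\label{cor:sec}
Let $H\subset\R^n$ be a subspace of codimension $d<n$. Let $h_j$ be the squared distance from the $j$-th coordinate vector to $H$, and let $\eps=\sum_jh_j^2$. Then, uniformly in $p\in[1,\infty]$,
$$
\mathcal R:=\frac{\vol_{n-d}(\B_p^n\cap H)}{\varrho_p^{\,d}\,\vol_{n-d}(\B_p^{n-d})}=e^{O(\eps)},
$$
and $\log\mathcal R=\beta(p)\eps/8+O_M(\sqrt{h_*})$ if $\eps\le M$. If $H$ is uniformly random, then $\E|\log\mathcal R|\le Cd^2/n$. If moreover $d/\sqrt n\to t\in[0,\infty)$, then $\mathcal R\to e^{\beta(p)t^2/8}$ in probability.
\end{cor}

\begin{proof}
Let the $X_j$ have the density $f_p$ proportional to $e^{-|s|^p/p}$, or uniform on $[-1,1]$ if $p=\infty$. Let the $a_j$ be the columns of a matrix with orthonormal rows and kernel $H$. As in \cite{MP}, integration over the level sets of the norm gives
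$$
f_S(0)=f_p(0)^d\,\frac{\vol_{n-d}(\B_p^n\cap H)}{\vol_{n-d}(\B_p^{n-d})}.
$$
Further, $\fsp_S(0)=(2\pi\E X_1^2)^{-d/2}=(\varrho_pf_p(0))^d$, $\alpha_j=0$ and $\beta_j=\beta(p)$. This gives the first two claims. For random $H$, each $h_j$ has the Beta distribution with parameters $d/2$ and $(n-d)/2$. So $\E\eps=d(d+2)/(n+2)\le d^2/n+2d/n$ and $\E h_*^3\le Cd^3/n^2$. Since always $\eps\ge d^2/n$, the remaining claims follow.
\end{proof}

\section{Probabilistic Representation}\label{sec:Rep}

\subsection{Reduction to the mean}\label{sub:red}
Tilt all summands by $\theta=\theta(x)$. They remain independent and log-concave, and their sum now has mean $x$, covariance $\Sigma(x)$ and density $e^{\langle\theta,y\rangle-\Lambda_S(\theta)}f_S(y)$. At $y=x$ this density equals $e^{\Lambda_S^*(x)}f_S(x)$. If $\phi$ denotes the density of $\Sigma(x)^{-1/2}(S-x)$ under the tilt, we therefore have
\begin{equation}\label{eq:red}
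\frac{f_S(x)}{\fsp_S(x)}=(2\pi)^{d/2}\phi(0).
\end{equation}

From now on $X_j$ denotes the tilted and standardized summand, which is isotropic and log-concave. In Theorem \ref{thm:C}, $\phi$ is the density of $n^{-1/2}\sum_jX_j$. In Theorems \ref{thm:A} and \ref{thm:B} it is the density of $\sum_jX_ju_j$, and we discard the indices with $u_j=0$. Let $U$ be the matrix with columns $u_j$, let $H=\ker U$, and let $f_j$ be the density of $X_j$. Since $UU^T=I$,
\begin{equation}\label{eq:fibre}
\phi(0)=\int_H\prod_jf_j(x_j)\dint x .
\end{equation}

In proving Theorem \ref{thm:A} we may assume that each $f_j$ is smooth and positive. Indeed, replace $X_j$ by $\sqrt{1-t}\,X_j+\sqrt t\,G_j$ with independent standard Gaussian variables $G_j$. The new density at the origin tends to $\phi(0)$ as $t\to0$, because $\phi$ is bounded and continuous at $0$.

\subsection{A representation by positive integrals}
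For a smooth positive isotropic log-concave density $f$ on $\R$, define
$$
\tau(x):=\frac1{f(x)}\int_x^\infty sf(s)\dint s,\qquad y(x):=\int_0^x\frac{\textup{d}s}{\tau(s)},\qquad e^{-\psi(y(x))}:=f(x)\tau(x).
$$
The function $\tau$ is the Stein kernel of $f$, and $\psi$ is the potential whose moment measure is $f$; see \cite{CEK,Fat}. Put
$$
D(x,t):=\psi(y(x)+t)-\psi(y(x))-xt .
$$

\begin{lemma}\label{lem:psi}
There are absolute constants $C_1,C_2\ge1$ such that the following holds with $k(x):=C_1(1+|x|)$.
\begin{itemize}
\item[i)] We have $0<\tau\le k$ and $\int\tau f=1$. The map $y$ is a diffeomorphism of $\R$, and $e^{-\psi}$ is a probability density with $\psi'(y(x))=x$ and $\psi''(y(x))=\tau(x)$.
\item[ii)] For all $x\in\R$ and $\rho>0$,
$$
\int_\R e^{-D(x,t)/\rho}\dint t\le\sqrt{\frac{2\pi\rho}{\tau(x)}}\,\Big(1+\frac{C_2k(x)^2\rho}{\tau(x)}\Big)^{1/2}.
$$
\end{itemize}
\end{lemma}

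The proof is in the Appendix. We write $\tau_j,y_j,\psi_j,D_j$ for the objects attached to $f_j$. For $x\in H$, let $T(x)=\mathrm{diag}(\tau_j(x_j))$ and
$$
\mathcal G(x):=\det\big(UT(x)U^T\big)\int_{\R^d}\exp\Big(-\sum_jD_j\big(x_j,\langle u_j,\xi\rangle\big)\Big)\dint\xi .
$$

\begin{proposition}\label{prop:id}
It holds that
$$
\int_H\mathcal G(x)\prod_jf_j(x_j)\dint x=1 .
$$
\end{proposition}

\begin{proof}
Consider $\Theta:H\times\R^d\to\R^n$, given by $\Theta(x,\xi)=(y_j(x_j))_j+U^T\xi$. For $w\in\R^n$, the function $\xi\mapsto\sum_j\psi_j(w_j-\langle u_j,\xi\rangle)$ is strictly convex and coercive. Its unique critical point is the unique $\xi$ for which $(\psi_j'(w_j-\langle u_j,\xi\rangle))_j$ lies in $H$. Hence $\Theta$ is a smooth bijection.

Let the columns of $Q$ be an orthonormal basis of $H$. The Jacobian of $\Theta$ is
$$
\big|\det[\,T^{-1}Q,\ U^T]\big|=\frac{|\det[\,Q,\ TU^T]|}{\det T}=\frac{\det(UTU^T)}{\det T},
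$$
as one sees by multiplying from the left by the orthogonal matrix $[\,Q,\ U^T]^T$. With $t_j=\langle u_j,\xi\rangle$ we have $\sum_jx_jt_j=\langle Ux,\xi\rangle=0$, so
$$
\prod_je^{-\psi_j(y_j(x_j)+t_j)}=\det T\,\prod_jf_j(x_j)\,e^{-D_j(x_j,t_j)} .
$$
The claim is now the identity $\int_{\R^n}\prod_je^{-\psi_j(w_j)}\dint w=1$ in the coordinates $\Theta$.
\end{proof}

\begin{rmk}
Decompositions like $\Theta$ are classical. In statistics, $\xi$ is the maximum likelihood estimator in a regression model with noise densities $e^{-\psi_j}$, and $x$ encodes the residuals; compare \cite{BN83}. In geometry, $\Theta$ is the toric case of the decomposition used in symplectic reduction \cite{GS}. Here the noise is chosen so that the set of residuals is exactly the section $H$ whose measure we want.
\end{rmk}

\section{Joint Density Estimate}\label{sec:Dens}

The next lemma is also proven in the Appendix.

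\begin{lemma}\label{lem:cf}
Let $K\ge1$, and let $g$ be a continuous or log-concave probability density on $\R$ of total variation at most $K$. Then
\begin{equation}\label{eq:decay}
|\hat g(t)|\le\Big(1+\frac{t^2}{3K^2}\Big)^{-1/2}.
\end{equation}
Suppose also that $\int s^4g(s)\dint s\le K$, and let $\sigma^2$ be the variance of $g$. Then $\sigma^2\ge1/(3K^2)$ and
\begin{equation}\label{eq:quartic}
|\hat g(t)|\le\exp(-\sigma^2t^2/2+Kt^4).
\end{equation}
Put $r=(24K^3)^{-1/2}$ and $\chi(t)=t\ind_{\{|t|\le r\}}$. There are $c_0,C_K>0$, depending only on $K$, such that for all $b\in\R$ and $0<h\le1/4$,
\begin{equation}\label{eq:onedim}
\int_\R F(\sqrt h\,s)^{1/h}\dint s\le\frac{\sqrt{2\pi}}\sigma\exp\Big(C_Kh+C_K\frac{b^2}h\Big),
\end{equation}
where
$$
F(t):=\begin{cases}\exp(-\sigma^2t^2/2+2Kt^4+bt)&:|t|\le r,\\ e^{c_0}|\hat g(t)|&:|t|>r.\end{cases}
$$
\end{lemma}

By \eqref{eq:quartic}, we have $F(t)\ge|\hat g(t)|\exp(b\chi(t)+c_0\ind_{\{|t|>r\}})$ for all $t$.

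\begin{proposition}\label{prop:sup}
Let $\sum_ju_ju_j^T=I$ in $\R^d$, and put $h_j=|u_j|^2$ and $\eps=\sum_jh_j^2$. Let $g_1,\dots,g_n$ be continuous probability densities with total variation and fourth moment at most $K$, and with variances $\sigma_j^2\ge1-Kh_j$. Then, with $H=\ker U$,
$$
\int_H\prod_jg_j(x_j)\dint x\le(2\pi)^{-d/2}e^{C_K\eps}.
$$
\end{proposition}

\begin{proof}
Let the $Y_j$ be independent with densities $g_j$. The function $q(v)=\int_{H+U^Tv}\prod_jg_j$ is a density of $\sum_jY_ju_j$, and it is lower semi-continuous by Fatou's lemma. So it suffices to bound its essential supremum $\|q\|_\infty$.

We first remove the large leverages. As long as some $u_j$ has distance greater than $1/2$ from the span of the vectors chosen so far, we choose it. This produces an index set $\mathcal I$ of size $m\le16\eps$, whose vectors span a subspace $L$ and have Gram determinant at least $4^{-m}$. The projections $u_j'$ of the $u_j$ onto $L^\perp$ decompose the identity of $L^\perp$, and $h_j':=|u_j'|^2\le\min\{h_j,1/4\}$. The sum $\sum_jY_ju_j'$, whose density we call $q'$, is a function of $(Y_j)_{j\notin\mathcal I}$. Given these variables, the projection of $\sum_jY_ju_j$ onto $L$ has density at most $K^m$, because $g_j\le K/2$. Hence $\|q\|_\infty\le K^m\|q'\|_\infty$, where $q'=1$ if $m=d$.

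Since $\sigma_j^2\ge\max\{1-Kh_j,1/(3K^2)\}$, we have $\sigma_j^{-1}\le e^{C_Kh_j}$. Fourier inversion, Proposition \ref{prop:BL} and \eqref{eq:onedim} with $b=0$ now give
$$
\|q'\|_\infty\le(2\pi)^{-(d-m)}\prod_j\big(\sqrt{2\pi}\,e^{C_Kh_j}\big)^{h_j'}\le(2\pi)^{-(d-m)/2}e^{C_K\eps}.
$$
As $m\le16\eps$, the claim follows.
\end{proof}

\section{Proof of the Main Results for Weighted Sums}\label{sec:Scalar}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By \eqref{eq:red}, we must show that $|\log((2\pi)^{d/2}\phi(0))|\le C\eps$. The upper bound is Proposition \ref{prop:sup} with $g_j=f_j$. For the lower bound, we prove that for a suitable absolute constant $C_3$ and all $x\in H$,
\begin{equation}\label{eq:G}
\mathcal G(x)\le(2\pi)^{d/2}\prod_jW_j(x_j)^{1/2},\qquad W_j(s):=1+h_j(\tau_j(s)-1)+C_3h_j^2(1+s^4).
\end{equation}

\emph{Step 1: the fibre integral.} Fix $x\in H$, and abbreviate $\tau_j=\tau_j(x_j)$, $k_j=k(x_j)$ and $N=UTU^T$. The vectors $v_j=\sqrt{\tau_j}\,N^{-1/2}u_j$ satisfy $\sum_jv_jv_j^T=I$. So the numbers $\rho_j=|v_j|^2$ lie in $(0,1]$ and add up to $d$. Substitute $\xi=N^{-1/2}\zeta$, so that $\langle u_j,\xi\rangle=\langle v_j,\zeta\rangle/\sqrt{\tau_j}$. Proposition \ref{prop:BL} for the vectors $v_j$ and Lemma \ref{lem:psi} ii) give
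$$
\mathcal G(x)\le(2\pi)^{d/2}(\det N)^{1/2}\prod_j\Big(1+\frac{C_2k_j^2\rho_j}{\tau_j}\Big)^{\rho_j/2}.
$$
By the spectral theorem and the concavity of the logarithm,
$$
\log\det N=\sum_j\langle(\log N)v_j,v_j\rangle\le\sum_j\rho_j\log\frac{\langle Nv_j,v_j\rangle}{\rho_j}=\sum_j\rho_j\log\frac{\tau_jh_j}{\rho_j}.
$$
Since $\sum_j(\rho_j-h_j)=0$, we obtain $\mathcal G(x)\le(2\pi)^{d/2}\prod_je^{\omega_j/2}$, where
$$
\omega_j:=\rho_j(1+\log z_j)-h_j,\qquad z_j:=\frac{h_j\tau_j}{\rho_j}+C_2k_j^2h_j .
$$

\emph{Step 2: eliminating $\rho_j$.} We drop the index $j$. Suppose first that $C_2k^2h\le1/6$. If $\rho\ge6h\tau$, then $z\le1/3$, and so $\omega\le-h$. If $\rho<6h\tau$, then $1+\log z\le z$ gives $\omega\le h(\tau-1)+C_2k^2h\rho$. In both cases,
$$
\omega\le v:=h(\tau-1)+6C_2k^3h^2,\qquad |v|\le2kh\le1 .
$$
Therefore $e^\omega\le1+v+v^2\le1+h(\tau-1)+Ck^4h^2$.

Now suppose that $C_2k^2h>1/6$. Then $z\le Ck^2h/\rho$. Since $\rho\le1$ and $\rho\log(1/\rho)\le1$, we get $e^\omega\le Ck^2h\le C'k^4h^2$. As $1+h(\tau-1)\ge0$, the bound of the first case holds again. This proves \eqref{eq:G}.

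\emph{Step 3: conclusion.} Proposition \ref{prop:id}, \eqref{eq:G}, the Cauchy--Schwarz inequality and \eqref{eq:fibre} yield
\begin{equation}\label{eq:CS}
1\le(2\pi)^d\,\phi(0)\int_H\prod_jf_j(x_j)W_j(x_j)\dint x .
\end{equation}
We check that Proposition \ref{prop:sup} applies, with an absolute $K$, to $g_j=f_jW_j/\int f_jW_j$. By Lemma \ref{lem:psi} i) and \eqref{eq:1d},
$$
1\le\int f_jW_j\le1+Ch_j^2,\qquad\int s^if_j(s)W_j(s)\dint s=\E X_j^i+O(h_j)\quad(i=1,2,4).
$$
So $g_j$ has bounded fourth moment and variance at least $1-Ch_j$. The total variation of $f_j$ is at most $2$, and that of $f_j\tau_j$ is $\E|X_j|\le1$. The total variation of $s^4f_j(s)$ is bounded too: $f_j$ is unimodal, with mode in $[-8,8]$ by \eqref{eq:1d}, so $\int s^4|f_j'(s)|\dint s\le C$ after an integration by parts.

Hence the integral in \eqref{eq:CS} is at most $(2\pi)^{-d/2}e^{C\eps}$, and $\phi(0)\ge(2\pi)^{-d/2}e^{-C\eps}$.
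\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Theorem \ref{thm:A} and $|\mathcal E|\le C\eps$, we may assume that $h_*\le1/4$, and it suffices to prove
\begin{equation}\label{eq:goalB}
(2\pi)^{d/2}\phi(0)=e^{\mathcal E}+O_M(\sqrt{h_*}).
\end{equation}
Lemma \ref{lem:cf} applies to all $f_j$ with an absolute $K$ and $\sigma=1$. Write $t_j=\langle u_j,\xi\rangle$ and $B=\{\xi:\max_j|t_j|\le r\}$, and let $\mathcal N(\xi)$ be the number of $j$ with $|t_j|>r$. For all real numbers $b_l$, Proposition \ref{prop:BL} and \eqref{eq:onedim} give
\begin{equation}\label{eq:weighted}
\int_{\R^d}e^{c_0\mathcal N(\xi)+\sum_lb_l\chi(t_l)}\prod_l|\hat f_l(t_l)|\dint\xi\le(2\pi)^{d/2}\exp\Big(C\eps+C\sum_lb_l^2\Big).
\end{equation}
In particular, $\phi(0)=(2\pi)^{-d}\int\prod_j\hat f_j(t_j)\dint\xi$.

\emph{Step 1: the complement of $B$.} Let $\xi\notin B$ and $\mathcal N(\xi)\le1/(2h_*)$, and choose $j$ with $|t_j|$ maximal. We have $t_j=\sum_l\Pi_{jl}t_l$ and $|\Pi_{jl}|\le h_*$, so
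$$
\Big|\sum_l\Pi_{jl}\chi(t_l)\Big|\ge|t_j|/2>r/2 .
$$
Apply \eqref{eq:weighted} with $b_l=0$, and for each $j$ with $b_l=\pm\delta\Pi_{jl}/h_j$, where $\delta$ is a small absolute constant. In the second case $\sum_lb_l^2=\delta^2/h_j$. By Markov's inequality,
$$
(2\pi)^{-d/2}\int_{B^c}\prod_l|\hat f_l(t_l)|\dint\xi\le e^{C\eps}\Big(e^{-c/h_*}+2\sum_je^{-c/h_j}\Big)\le C_Mh_* .
$$

\emph{Step 2: the integral over $B$.} Let $\xi$ now be a standard Gaussian vector. As $|\xi|^2=\sum_jt_j^2$, Step 1 gives
$$
(2\pi)^{d/2}\phi(0)=\E[e^\Psi\ind_B]+O_M(h_*),\qquad\Psi:=\sum_j\big(\log\hat f_j(t_j)+t_j^2/2\big).
$$
On $B$, Taylor's formula and \eqref{eq:1d} give $\Psi=iJ+R+O(\sum_j|t_j|^5)$, where
$$
J:=-\frac16\sum_j\alpha_jt_j^3,\qquad R:=\frac1{24}\sum_j\beta_jt_j^4 .
$$
By \eqref{eq:quartic} we have $\operatorname{Re}\Psi\le K\sum_jt_j^4$. So $\E[e^{2\operatorname{Re}\Psi}\ind_B]\le e^{C\eps}$ by Proposition \ref{prop:BL} and \eqref{eq:onedim}.

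The $L^2$-norm of $\sum_j|t_j|^5$ is at most $C\sum_jh_j^{5/2}\le C\sqrt{h_*}\,\eps$. We also use repeatedly that $|\sum_jz_ju_j|^2\le\sum_jz_j^2$ for real $z_j$. With the Gaussian Poincar\'e inequality this gives $\Var R\le C\sum_j\E t_j^6\le Ch_*\eps$. Similarly, $\Pro(B^c)\le r^{-6}\sum_j\E t_j^6\le Ch_*\eps$. From $|e^z-e^w|\le(|e^z|+|e^w|)|z-w|$ and the Cauchy--Schwarz inequality, we conclude that
$$
\E[e^\Psi\ind_B]=e^{\E R}\,\E e^{iJ}+O_M(\sqrt{h_*}).
$$

\emph{Step 3: the cubic term.} We use Gaussian integration by parts, as in \cite{NP}. Put
$$
V_1:=\nabla J=-\frac12\sum_j\alpha_jt_j^2u_j,\qquad V_2:=-\frac16\sum_j\alpha_j(t_j^2+2h_j)u_j,\qquad\Gamma:=\langle V_1,V_2\rangle .
$$
Then $J=\langle\xi,V_2\rangle-\operatorname{div}V_2$. Hence $\E\Gamma=\E J^2$ and $\frac{\textup{d}}{\textup{d}s}\E e^{isJ}=-s\,\E[\Gamma e^{isJ}]$. Solving this equation gives $|\E e^{iJ}-e^{-\E J^2/2}|\le(\Var\Gamma)^{1/2}$.

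With $V=V_2+V_1/3$ we have $\nabla\Gamma=-\sum_j\alpha_jt_j\langle u_j,V\rangle u_j$. The $L^4$- and $L^2$-norms of Gaussian polynomials of degree at most two are comparable, so
$$
\Var\Gamma\le C\sum_j\E[t_j^2\langle u_j,V\rangle^2]\le Ch_*\sum_j\E\langle u_j,V\rangle^2=Ch_*\E|V|^2\le Ch_*\eps .
$$
Finally, $\E t_j^4=3h_j^2$ and $\E t_j^3t_l^3=6\Pi_{jl}^3+9h_jh_l\Pi_{jl}$. Thus $\E R-\E J^2/2=\mathcal E$, which proves \eqref{eq:goalB}.
\end{proof}

\section{Proof of the Main Result for Random Vectors}\label{sec:Vector}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Section \ref{sub:red}, we may assume that $X$ is isotropic with density $f$, and we must show that $(2\pi)^{d/2}\phi(0)=1+O(d/n)$. Let $B=\{\xi\in\R^d:|\xi|\le\sqrt n/20\}$.

\emph{Step 1: the complement of $B$.} Applying \eqref{eq:decay} to the one-dimensional marginals of $X$ gives $|\hat f(\eta)|\le(1+|\eta|^2/12)^{-1/2}$. The same bound holds for $e^{-|\eta|^2/2}$. For $d\le n/8$ and $n\ge16$,
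$$
\int_{\R^d}\Big(1+\frac{|\xi|^2}{12n}\Big)^{-n/4}\dint\xi=(12\pi n)^{d/2}\,\frac{\Gamma(n/4-d/2)}{\Gamma(n/4)}\le C^d .
$$
So the integrals of $|\hat f(\xi/\sqrt n)|^n$ and of $e^{-|\xi|^2/2}$ over $B^c$ are at most $C^de^{-cn}$. This is $O(1/n)$ if $d/n$ is below a small absolute constant. Let $\mu$ be the standard Gaussian measure conditioned on $B$. By Fourier inversion, it remains to prove that
\begin{equation}\label{eq:goalC}
\E_\mu e^\Psi=1+O(d/n),\qquad\Psi(\xi):=n\log\hat f(\xi/\sqrt n)+|\xi|^2/2 .
\end{equation}

\emph{Step 2: derivatives of $\Psi$.} For $|\eta|\le1$ we have $|\hat f(\eta)-1|\le1/2$. Define the complex expectation $\E_\eta Y:=\E[Ye^{i\langle\eta,X\rangle}]/\hat f(\eta)$. Then $|\E_\eta Y|\le2\E|Y|$, and $|\E_\eta Y|\le2|\eta|\,\|Y\|_2$ if $\E Y=0$. Put
$$
m=\E_\eta X,\qquad\Sigma_\eta=\E_\eta[XX^T]-mm^T,\qquad q=\sum_a(X_a-m_a)^2-\Tr\Sigma_\eta ,
$$
where the sum runs over the $d$ coordinates. Testing against complex linear forms gives $|m|\le2|\eta|$. Testing against complex quadratic forms, and applying Proposition \ref{prop:quad} to real and imaginary parts, gives
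$$
\|\Sigma_\eta-I\|_\HS\le2\sqrt8\,|\eta|+4|\eta|^2\le10|\eta| .
$$
In particular $|\Tr\Sigma_\eta-d|\le10\sqrt d$. Since $\Var|X|^2\le8d$, it follows that $\|q\|_2\le C\sqrt d$.

The derivatives of $\log\hat f$ are the cumulants with respect to $\E_\eta$, up to powers of $i$. Thus
$$
\nabla^2\log\hat f=-\Sigma_\eta,\qquad\nabla\Delta\log\hat f=-i\,\E_\eta[(X-m)q],\qquad\Delta^2\log\hat f=\E_\eta q^2-2\Tr\Sigma_\eta^2 .
$$
On $B$ we therefore have
\begin{equation}\label{eq:der}
\|\nabla^2\Psi(\xi)\|_\HS\le\frac{10|\xi|}{\sqrt n}\le\frac12,\qquad|\nabla\Delta\Psi|\le C\sqrt{\frac dn},\qquad|\Delta^2\Psi|\le C\frac dn .
\end{equation}
Moreover, $\Psi$, $\nabla\Psi$ and $\Delta\Psi$ vanish at the origin.

\emph{Step 3: averages of $\Psi$.} Let $\mathcal M_sF$ be the mean of $F$ over the centred sphere of radius $s$. The divergence theorem gives
$$
|\mathcal M_sF-F(0)|\le\frac{s^2}{2d}\sup_{s'\le s}|\mathcal M_{s'}\Delta F| .
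$$
Apply this to $\nabla\Psi$, to $\Delta\Psi$, and then to $\Psi$. Since $\mu$ is rotation invariant, with $\E_\mu|\xi|^2\le d$ and $\E_\mu|\xi|^4\le3d^2$, we get from \eqref{eq:der} that $|\E_\mu\nabla\Psi|\le C\sqrt{d/n}$ and $|\E_\mu\Psi|\le Cd/n$. The Poincar\'e inequality for $\mu$ then yields
\begin{equation}\label{eq:grad}
\E_\mu|\nabla\Psi|^2\le|\E_\mu\nabla\Psi|^2+\E_\mu\|\nabla^2\Psi\|_\HS^2\le Cd/n .
\end{equation}

\emph{Step 4: conclusion.} Write $\Psi=R+iJ$ with $R$ and $J$ real; then $R$ is even and $J$ is odd. Let $\nu$ be the probability measure proportional to $e^R\mu$. By \eqref{eq:der}, Proposition \ref{prop:BE} applies to $\nu$ with $\kappa=1/2$, so
$$
\tfrac14W_2(\mu,\nu)^2\le\Ent(\mu|\nu)=\log\E_\mu e^R-\E_\mu R\le\E_\mu|\nabla R|^2\le Cd/n .
$$
Together with Step 3, this gives $\E_\mu e^R=1+O(d/n)$. The map $\nabla J$ is $\frac12$-Lipschitz on $B$, so \eqref{eq:grad} and the bound on $W_2$ give $\E_\nu|\nabla J|^2\le Cd/n$. As $\nu$ is even, $\E_\nu J=0$, and hence $\E_\nu J^2\le2\E_\nu|\nabla J|^2\le Cd/n$. Therefore
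$$
\E_\mu e^\Psi=\E_\mu e^R\cdot\E_\nu\cos J=1+O(d/n),
$$
which is \eqref{eq:goalC}.
\end{proof}

\section*{Appendix}

Both proofs use the elementary inequality
\begin{equation}\tag{A.1}\label{eq:cosh}
e^w\cosh u\le1+(u^2+w)e^{|u|+w}\qquad(u\in\R,\ w\ge0).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:psi}]
Write $f=e^{-V}$. Since $f$ is centred, $\tau>0$, and integration by parts gives $\int\tau f=\int s^2f=1$. Let $x\ge0$; negative $x$ are handled by reflection. By log-concavity, $f(x+s)/f(x)\le f(s)/f(0)\le8f(s)$ for $s\ge0$. Hence
$$
\tau(x)=\int_0^\infty(x+s)\frac{f(x+s)}{f(x)}\dint s\le8(1+x).
$$
Next, $V'(x)f(x+s)\le-f'(x+s)$, and integration by parts gives $V'(x)\tau(x)\le x+8$. In the other direction,
$$
-V'(0)\,\Pro(X\le0)\le\int_{-\infty}^0f'=f(0)\le1,
$$
so $V'(x)\ge V'(0)\ge-e$. Since $\tau'=V'\tau-x$, we conclude that $|\tau'(x)|\le C(1+|x|)$.

The linear bound on $\tau$ shows that $y$ maps $\R$ onto $\R$. The other assertions of i) follow from $(f\tau)'=-xf$ and $y'=1/\tau$, once $C_1\ge8$.

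Differentiating once more and using $V''\ge0$, we find
$$
\tau\tau''=V''\tau^2+(\tau')^2+x\tau'-\tau\ge-\tau-x^2/4 .
$$
The identity here is the one-dimensional case of one used by Klartag \cite{Kla}. Choose $C_1$ so large that, whenever $|z-x|\le1$,
$$
\tau(z)\le k(x),\qquad|\tau'(z)|\le k(x),\qquad\tau(z)+z^2/4\le k(x)^2 .
$$

Fix $x$, and abbreviate $k=k(x)$, $\tau=\tau(x)$ and $a=\tau'(x)/k\in[-1,1]$. The curve $z(t)=\psi'(y(x)+t)$ solves $z'=\tau(z)$, so $|z(t)-x|\le1$ for $|t|\le1/k$. On this interval, the function $\log\tau(z(t))$ has second derivative $(\tau\tau'')(z(t))\ge-k^2$, and its derivative at $0$ is $ak$. Therefore
$$
\partial_t^2D(x,t)=\tau(z(t))\ge\tau\,(1+akt-k^2t^2/2)\qquad(|t|\le1/k).
$$
Put $t=v/k$ and $\lambda=\tau/(\rho k^2)$. Integrating twice gives
$$
\frac{D(x,v/k)}\rho\ge\lambda\Big(\frac{v^2}2+\frac{av^3}6-\frac{v^4}{24}\Big)\ge\frac{\lambda v^2}4\qquad(|v|\le1).
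$$
By convexity, $D(x,v/k)/\rho\ge\lambda|v|/4$ for $|v|\ge1$.

Let $I=\int e^{-D(x,v/k)/\rho}\dint v$. If $\lambda\le1$, then $I\le2+8/\lambda\le10/\lambda$. If $\lambda\ge1$, we symmetrize the integral over $[-1,1]$ and apply \eqref{eq:cosh} with $u=\lambda av^3/6$ and $w=\lambda v^4/24$. This gives
$$
I\le\sqrt{\frac{2\pi}\lambda}+\int_\R(\lambda^2v^6+\lambda v^4)e^{-\lambda v^2/4}\dint v+\frac8\lambda e^{-\lambda/4}\le\sqrt{\frac{2\pi}\lambda}\Big(1+\frac C\lambda\Big).
$$
In both cases $I\le\sqrt{2\pi/\lambda}\,(1+C_2/\lambda)^{1/2}$. Dividing by $k$ proves ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cf}]
Decompose each superlevel set of $g$ into intervals. This writes $g$ as a mixture of uniform densities on intervals of random length $L$, and $\E[2/L]$ is the total variation of $g$. We have $|\sin u/u|\le(1+u^2/3)^{-1/2}$, and the function $z\mapsto z/\sqrt{z^2+t^2/12}$ is concave and increasing on $(0,\infty)$. Jensen's inequality with $z=1/L$ gives \eqref{eq:decay}.

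The same mixture shows that $\sigma^2\ge\E L^2/12\ge1/(3K^2)$, and clearly $\sigma^2\le\sqrt K$. For independent $Y,Y'$ with density $g$,
$$
|\hat g(t)|^2=\E\cos(t(Y-Y'))\le1-\sigma^2t^2+Kt^4,
$$
which implies \eqref{eq:quartic}.

For \eqref{eq:onedim}, consider first the range $\sqrt h\,|s|\le r$. By the choice of $r$, the number $w=2Khs^4$ is at most $\sigma^2s^2/4$ there. With $u=bs/\sqrt h$ we also have $|u|\le\sigma^2s^2/8+C_Kb^2/h$. By symmetry and \eqref{eq:cosh}, this range contributes at most
$$
\frac{\sqrt{2\pi}}\sigma+C_K\Big(h+\frac{b^2}h\Big)e^{C_Kb^2/h}.
$$

For the remaining range, put $\kappa=1/(3K^2)$ and $e^{c_0}=(1+\kappa r^2)^{1/4}$. Then $F(t)\le(1+\kappa t^2)^{-1/4}$ for $|t|>r$. As $h\le1/4$, this range contributes at most
$$
h^{-1/2}(1+\kappa r^2)^{1-1/(4h)}\int_\R\frac{\textup{d}t}{1+\kappa t^2}\le C_Kh .
$$
Adding the two contributions and enlarging $C_K$ gives \eqref{eq:onedim}.
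\end{proof}

\end{document}
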